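\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\gk}{{\mathfrak k}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gl}{{\mathfrak g}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\life}{{\mathfrak e}}
\newcommand{\vE}{{\mathcal E}}
\newcommand{\vM}{{\mathcal M}}
\newcommand{\vR}{{\mathcal R}}
\newcommand{\vT}{{\mathcal T}}
\newcommand{\vU}{{\mathcal U}}
\newcommand{\vV}{{\mathcal V}}
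\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The breakdown time of the complex Langevin method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Parisi--Klauder conjecture asserts that the complex Langevin process reproduces the complex Fokker--Planck evolution at all times. We determine for how long this is true, for real noise and for every polynomial action $S$ on a compact connected Lie group. Let $t_*$ be the minimal blow-up time of an associated deterministic control system. For $t<t_*$ the method is exact for all polynomial observables. For every $t>t_*$ the action and the drift exceed $R$ in modulus with probability at least $cR^{-2}$, so the action has infinite variance. The time $t_*$ is finite unless $\Im S$ is constant. For confining polynomial actions on the line we prove a similar dichotomy with an explicit $t_*$. For the quartic model of Duncan and Niedermaier, who left open whether the breakdown time is finite for real noise, we find $t_*=0$.
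\end{abstract}

\maketitle

\section{Introduction}

Lattice field theories at finite density or in real time lead to integrals against a complex weight $e^{-S}$, to which Monte Carlo sampling does not apply. In 1983 Parisi \cite{pa} and Klauder \cite{kl} proposed to keep the Langevin equation of the real case and to let it run in the complexified configuration space. This has become one of the main approaches to the sign problem, although it sometimes converges to a wrong limit. See \cite{as,ma} for recent accounts. Simulations often agree with the exact answer for a while and then leave it. We show that behind this phenomenon there is a sharp deterministic time, and we identify it.

Let $K$ be a compact connected Lie group, for instance a product of copies of $SU(N)$ or $U(1)$ indexed by the links of a finite lattice. Fix an invariant scalar product on its Lie algebra $\gk$ and an orthonormal basis $(X_a)$. A \emph{polynomial} on $K$ is a finite linear combination of matrix coefficients. It extends holomorphically to the complexification $K^\bC$. For a polynomial action $S$, the complex Langevin equation with real noise is the Stratonovich equation on $K^\bC$
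\be\label{CL}
dz_t=\sum_a\big(-D_aS(z_t)\,dt+\sqrt2\circ dw^a_t\big)X_az_t,\qquad z_0\in K.
\ee
Here $D_af(z)=\frac{d}{ds}f(e^{sX_a}z)|_{s=0}$ and the $w^a$ are independent real Brownian motions. We write $\nabla S=(D_aS)_a$ and denote by $\life$ the lifetime of $z_t$. The complex Fokker--Planck evolution, for which $e^{-S}$ is stationary, is dual to the semigroup generated on $K$ by
\[
L=\sum_a(D_a-D_aS)D_a .
\]
The Parisi--Klauder conjecture, in the time-dependent form stated in \cite{dn}, is the identity
\be\label{PK}
\bE f(z_t)=(e^{tL}f)(z_0)\qquad\text{for all polynomials } f
\ee
and all $t\ge0$.

Aarts, Seiler and Stamatescu \cite{ass} derived (\ref{PK}) assuming that certain boundary terms at infinity vanish. Nagata, Nishimura and Shimasaki \cite{nns} proposed exponential decay of the law of the drift as a criterion for correctness, and another criterion is given in \cite{mss}. These are conditions on the unknown law of the process. Duncan and Niedermaier \cite{dn} found numerically, for a quartic action on the line, that (\ref{PK}) holds only up to a breakdown time. This time grows as the imaginary part of the noise decreases, and they left open whether it is finite for real noise. Scherzer, Seiler, Sexty and Stamatescu \cite{ssss} observed a similar breakdown for $S=i\beta\cos z$ on $U(1)$, and raised the possibility that tiny errors are already present at small times. Cai, Dong and Kuang \cite{cdk} showed that localized distributions, which occur on the line \cite{ags}, do not occur for lattice theories on compact groups without gauge cooling. That result gives neither a rate of decay nor a time of breakdown.

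Our main result is the following dichotomy. Let $t_*\in\,]0,\infty]$ be the minimal blow-up time of the control system obtained from (\ref{CL}) by replacing the noise by an arbitrary path (Definition \ref{def}). For $t<t_*$, the identity (\ref{PK}) holds (Theorem \ref{th-exact}). For every $t>t_*$ there exists $c>0$ such that
\be\label{tail}
\bP\big(\life>t,\ |S(z_t)|\ge R,\ |\nabla S(z_t)|\ge R\big)\ge cR^{-2},\qquad R\ge1
\ee
(Theorem \ref{th-tail}). Thus after $t_*$ the action has infinite variance, the left-hand side of (\ref{PK}) does not exist for $f=S^2$, and the criterion of \cite{nns} fails. Moreover, $t_*<\infty$ if and only if $\Im S$ is not constant on $K$ (Theorem \ref{th-reach}). These results apply, on every finite lattice, to the Wilson action with complex coupling, to the XY model with a chemical potential, and to polynomial Polyakov loop and $\theta$-terms.

The exponent in (\ref{tail}) depends neither on the group nor on the action. It agrees with the stationary density $(4\pi\cosh^2\Im z)^{-1}$ found by Salcedo \cite{sa} for $S=i\beta\cos z$. For this model $t_*=\pi/(2|\beta|)$. When $\beta=0.1$, the method is therefore exact for $t<5\pi\approx15.7$. In \cite{ssss} the deviations become visible near $t=20$.

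For actions on the line we prove a similar dichotomy, with $t_*$ given by a quadrature (Theorem \ref{th-line}). For the model of \cite{dn} one has $t_*=0$: with real noise, $\bE|z_t|^4=\infty$ at every positive time.

The heavy tails come from trajectories which narrowly miss a blow-up. For planar polynomial flows with elliptic noise, this mechanism was analysed in equilibrium by Herzog and Mattingly \cite{hm}. In our setting the dimension is arbitrary and the noise is degenerate. One has to find a blow-up which is reachable in time close to $t_*$ and which has only one unstable complex direction. Highest weight vectors provide it.

The constant $c$ in (\ref{tail}) may be very small, and we do not estimate the bias of those observables which remain integrable. Gauge cooling and drifts with poles are not covered.

In Section 2 we define $t_*$ and prove exactness before it. In Section 3 we steer the control system to a highest weight vector. Estimate (\ref{tail}) is proved in Section 4 by a shooting argument. Section 5 deals with the line.

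\medskip

Notation. We write $\gl=\gk\oplus\gp$, $\gp=i\gk$, for the Lie algebra of $K^\bC$, and $Y\mapsto Y^*$ for the antilinear involution fixing $\gp$. The elements $A_a=-iX_a$ form an orthonormal basis of $\gp$. Integrals over $K$ are taken with respect to the Haar probability measure. On $\gl$ and on $L^2(K)$, $\w{\cdot,\cdot}$ is the Hermitian product, linear in the first argument, and $|\cdot|$ is the norm. The group $K^\bC$ acts on polynomials by $(gF)(k)=F(kg)$, and $YF$ denotes the derived action of $Y\in\gl$. Elements of $\gp$ act as Hermitian operators. Weights are regarded as elements of $\gp$. The standard facts on representations that we use can be found in \cite{kn}. The letters $c,C$ denote positive constants which may change from line to line.

\section{The control system and exactness before the breakdown time}

For an irreducible representation $\pi$, let $\vV_\pi$ be its space of matrix coefficients. Let $\vV$ be the sum of the $\vV_\pi$ over the nontrivial $\pi$ which occur in $S$. It is a finite-dimensional representation of $K^\bC$ containing $G_0=S-\int S$. For $F\in\vV$ and $k\in K$, set
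\be\label{xi}
\xi(F,k)=\sum_a(A_aF)(k)\,A_a\in\gl .
\ee

We first remove the noise. Let $k_t$ be the Brownian motion on $K$ defined by $dk_t=\sqrt2\sum_aX_ak_t\circ dw^a_t$, $k_0=z_0$. Write $z_t=k_t\zeta_t$ and $G_t=\zeta_tG_0$, so that $G_t(k)=S(k\zeta_t)-\int S$. Since $\sum_aX_a\otimes X_a$ is $\Ad$-invariant, (\ref{CL}) becomes $\dot\zeta_t\zeta_t^{-1}=\xi(G_t,k_t)$, $\zeta_0=e$. Hence
\be\label{ode}
\dot G_t=\xi(G_t,k_t)\,G_t ,
\ee
and
\be\label{obs}
S(z_t)=G_t(k_t)+{\textstyle\int}S,\qquad |\nabla S(z_t)|=|\xi(G_t,k_t)| .
\ee
The process $z_t$ exists as long as $G_t$ does. Equation (\ref{ode}) is a homogeneous quadratic differential equation on $\vV$, and it makes sense for any measurable path $k_t$. We also allow a measurable family $\nu_t$ of probability measures on $K$ as a control:
\be\label{relax}
\dot G_t=\Big(\int\xi(G_t,k)\,\nu_t(dk)\Big)G_t .
\ee
By the relaxation theorem \cite{wa}, a solution of (\ref{relax}) on a compact interval is a uniform limit of solutions of (\ref{ode}) driven by piecewise constant paths. Since $K$ is connected, these paths can be made continuous, with prescribed endpoints, by changing them on sets of small measure. Note that $\int\xi(G,k)\,dk=0$. Thus the Haar measure is a control which keeps $G$ at rest.

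\begin{defn}\label{def}
Let $\vR_t$ be the set of values taken on $[0,t]$ by the solutions of (\ref{relax}) starting from $G_0$. The breakdown time is
\[
t_*=\sup\{t\ge0:\ \vR_t\text{ is bounded}\}.
\]
\end{defn}

Since $|\dot G|\le C|G|^2$, one has $t_*>0$. The time $t_*$ does not depend on $z_0\in K$.

\begin{theorem}\label{th-exact}
Let $t<t_*$. Then $(z_s)_{s\le t}$ stays in a deterministic compact subset of $K^\bC$, and (\ref{PK}) holds.
\end{theorem}

\begin{proof}
Let $U=KU_0$, where $U_0$ is a small open neighbourhood of $e$ in $K^\bC$. Denote by $z^z_s$ the solution of (\ref{CL}) starting from $z=k_0\zeta_0\in U$. It corresponds to the solution of (\ref{ode}) starting from $\zeta_0G_0$. The solutions starting from $G_0$ are bounded on $[0,t]$ uniformly in the path. By Gronwall's lemma, so are those starting from $\zeta_0G_0$ if $U_0$ is small. Then $\dot\zeta\zeta^{-1}$ is bounded, and $z^z_s$ stays in a fixed compact set for $z\in U$, $s\le t$.

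For each Brownian path, $z_s^z$ is holomorphic in $z$. Indeed, if we start $k$ from $e$ and $\zeta$ from $z$, then $\zeta$ solves an ordinary differential equation with a holomorphic right-hand side. Therefore $v(s,z)=\bE f(z_s^z)$ is bounded and continuous on $[0,t]\times U$, and holomorphic in $z$.

Let $x\in K$ and $s<t$. For small $h$, the path $(z^x_r)_{r\le h}$ stays in a deterministic compact subset of $U$. The Markov property and It\^o's formula for the holomorphic function $v(s,\cdot)$ give
\[
v(s+h,x)-v(s,x)=\bE\int_0^h(Lv)(s,z^x_r)\,dr .
\]
By Cauchy's estimates, $Lv$ is continuous. Hence $\partial_sv=Lv$ on $[0,t]\times K$. Uniqueness for this parabolic equation on the compact manifold $K$ gives $v(t,\cdot)=e^{tL}f$.
\end{proof}

\begin{rmk}
Let $K=\bR/2\pi\mathbb Z$ and $S=\beta\cos z$ with $\beta\in\bC\setminus\bR$. Then $|G|$ depends only on $y=\Im z$, and the largest available speed of $y$ in either direction is $\max_x\Im(\beta\sin(x+iy))$. This gives
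\[
t_*=\int_0^\infty\frac{dy}{\sqrt{(\Im\beta)^2+|\beta|^2\sinh^2y}},
\]
which equals $\pi/(2|\beta|)$ when $\beta$ is purely imaginary.
\end{rmk}

\section{Steering towards a highest weight vector}

For $m>0$, let $\vV_m$ be the sum of those $\vV_\pi\subset\vV$ whose highest weight has length $m$. Denote by $G^{(m)}$ and $G^\pi$ the components of $G$ in $\vV_m$ and $\vV_\pi$. All weights of $\vV_m$ have length at most $m$.

For $H\in\gp$, let $\gl=\gl_-\oplus\gl_0\oplus\gl_+$ be the decomposition according to the sign of the eigenvalues of $\ad H$. We call $F\ne0$ \emph{extremal of weight $H$} if $H\neq0$ and
\[
ZF=0\quad(Z\in\gl_+),\qquad YF=\w{Y,H}F\quad(Y\in\gl_0).
\]
Such an $F$ is a highest weight vector of weight $H$, for a suitable maximal torus and ordering of the roots. In particular $|H|=m$ if $F\in\vV_m$.

\begin{theorem}\label{th-reach}
If $\Im S$ is constant on $K$, then $t_*=\infty$. Otherwise $t_*<\infty$, and there exist $m>0$ and a unit extremal vector $F_*\in\vV_m$, of weight $H$, such that:
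\begin{enumerate}
\item[(a)] the eigenvalues of $H$ on $\vV\ominus\vV_m$ are smaller than $m^2$;
\item[(b)] there exist $G_j\in\vR_{s_j}$ with $\limsup s_j\le t_*$, $|G_j|\to\infty$ and $G_j/|G_j|\to F_*$.
\end{enumerate}
\end{theorem}

The proof uses the moment map
\[
\mu(F)=|F|^{-2}\sum_a\w{A_aF,F}A_a\in\gp,\qquad F\neq0 .
\]
If $|F|=1$, $\mu(F)=H$ and $[H,Z]=\alpha Z$, then
\be\label{ladder}
|Z^*F|^2-|ZF|^2=\w{[Z,Z^*],H}=\alpha|Z|^2 .
\ee
The first identity in the next lemma is a form of Kostant's quadratic relation for highest weight vectors (see \cite{li}).

\begin{lemma}\label{lem-ext}
Let $F\in\vV_m$ be extremal of weight $H$. Then $\mu(F)=H$ and:
\begin{enumerate}
\item[(a)] $\xi(F,k)F=m^2F(k)F$ for all $k\in K$. There exists $k_*\in K$ with $F(k_*)>0$ and $\xi(F,k_*)=F(k_*)H$.
\item[(b)] $Z^*F\ne0$ for $0\ne Z\in\gl_+$.
\item[(c)] There is a complex submanifold $\vM\subset\vV_m$ through $F$ which consists of extremal vectors. Its tangent space $\vT$ at $F$ is $H$-invariant and contains $\gl F$, and the eigenvalues of $H$ on $\vV_m\ominus\vT$ are smaller than $m^2$.
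\end{enumerate}
\end{lemma}

\begin{proof}
The equality $\mu(F)=H$ follows from the definitions. Let $(Z_j)$ be an orthonormal basis of $\gl_+$. Since $\sum_aA_a\otimes A_a=\sum_bB_b^*\otimes B_b$ for every orthonormal basis $(B_b)$ of $\gl$, one has
\[
\xi(F,k)=F(k)H+\sum_j(Z_j^*F)(k)Z_j .
\]
This gives the first part of (a). Let $k_*$ be a maximum point of $k\mapsto|F(k)|$. Since $e^{i\theta H}F=e^{i\theta m^2}F$, we can arrange that $F(k_*)>0$. Then $\Re(XF)(k_*)=0$ for all $X\in\gk$. Taking $X=Z_j-Z_j^*$ and $X=i(Z_j+Z_j^*)$, we get $(Z_j^*F)(k_*)=0$, and (a) is proved.

Part (b) follows from (\ref{ladder}), applied to each $\ad H$-eigencomponent of $Z$.

Choose a maximal torus whose Lie algebra contains $iH$. Every weight $\lambda$ of $\vV_m$ satisfies $\w{\lambda,H}\le m^2$, with equality only if $\lambda=H$. Let $\vV^H$ be the weight space of $H$ in $\vV_m$. Its nonzero elements are extremal, because $|H+\beta|>m$ for every root $\beta$ with $\w{\beta,H}\ge0$. Let $\vM$ be the set of the vectors $e^ZF'$ with $Z\in\gl_-$ small and $F'\in\vV^H$ near $F$. By (b), it is a complex manifold with tangent space $\vT=\vV^H\oplus\gl_-F$. One has $K^\bC=KP$, where $P$ is the parabolic subgroup with Lie algebra $\gl_0\oplus\gl_+$. Since $P$ preserves each line $\bC F'$, every element of $\vM$ is a multiple of some $kF'$ with $k\in K$, and is extremal. This proves (c).
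\end{proof}

We next show that each $\vV_m$ can be steered on its own time scale, whatever the size of the other components. For $F,\psi\in\vV_m$, set
\[
\xi_\psi(F)=\sum_a\Big(\int(A_aF)\Re\psi\Big)A_a .
\]
If $M\ge\sup_K|\psi(k)|$, then $(1+M^{-1}\Re\psi)\,dk$ is a probability measure. Dual representations have highest weights of the same length, so $\vV\ominus\vV_m$ is orthogonal to both $\psi$ and $\bar\psi$. Hence the coefficient in (\ref{relax}) for this control is $M^{-1}\xi_\psi(G^{(m)})$. For $F\ne0$, define $g(s)=g_\psi(s)\in K^\bC$, $s\in\bR$, by
\be\label{flow}
g'g^{-1}=\xi_\psi\big(gF/|gF|\big),\qquad g(0)=e .
\ee
It follows that if $G\in\vR_t$, $F=G^{(m)}$ and $s\ge0$, then
\be\label{time}
g(s)G\in\vR_{t'},\qquad t'=t+M\int_0^s\frac{dr}{|g(r)F|}.
\ee
The same holds for a bounded $s$-dependent $\psi$. Since $\int(A_aF)F=0$, the choice $\psi=2gF/|gF|$ gives
\be\label{grad}
g'g^{-1}=\mu(gF),\qquad \frac d{ds}\log|gF|=|\mu(gF)|^2 .
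\ee
We call (\ref{grad}) the gradient flow.

Let $E_F\subset\gp$ be the real vector space of the $\gp$-components of $\xi_\psi(F)$, $\psi\in\vV_m$. The scalar product of such a component with $X\in\gp$ is $\int\Re(XF)\Re\psi$. Taking $\psi=XF$, we see that
\be\label{perp}
X\perp E_F\iff\Re(XF)=0,\qquad X\in\gp .
\ee
The positivity of the Hessian in the following proof goes back to Ness \cite{ne}. The additional point is that the directions in $E_F$ suffice.

\begin{lemma}\label{lem-max}
Let $F\in\vV_m$ be a unit vector which is not real-valued.
\begin{enumerate}
\item[(a)] If $\mu(F)=0$, there exists $\psi$ such that $|g_\psi(s)F|>1$ and $\mu(g_\psi(s)F)\ne0$ for small $s>0$.
\item[(b)] If $\mu(F)\neq0$ and $|\mu(g_\psi(s)F)|$ has a local maximum at $s=0$ for every $\psi$, then $F$ is extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\Im F$ is nonzero and has mean zero, so it is not constant. Since $\Re(A_aF)=X_a\Im F$, (\ref{perp}) shows that $E_F\ne0$. Choose $\psi$ such that the $\gp$-component $Y$ of $\xi_\psi(F)$ is nonzero. Then $YF\neq0$ by (\ref{perp}). Since $\mu$ vanishes on $KF$, one has
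\[
\w{\mu(g(s)F),Y}=2s|YF|^2+O(s^2),\qquad \frac d{ds}\log|g(s)F|=2s|YF|^2+O(s^2).
\]

(b) Put $H=\mu(F)$ and $c=|H|^2=\w{HF,F}$. For $\psi=2F$, the derivative of $|\mu(g(s)F)|^2$ at $0$ is $4(|HF|^2-c^2)$. It vanishes, so $HF=cF$. The identity
\[
|\mu(F')|^2=c+|\mu(F')-H|^2+2|F'|^{-2}\w{(H-c)F',F'}
\]
shows that $F$ is a critical point of the $K$-invariant function $|\mu|^2$. Thus, if $Y$ is the $\gp$-component of $g'(0)$, then $|\mu(g(s)F)|^2=c+s^2q(Y)+O(s^3)$, where
\[
q(Y)=|\mu_1(Y)|^2+2\w{(H-c)YF,YF},\qquad \mu_1(Y)=\frac d{ds}\mu(e^{sY}F)\Big|_{s=0}.
\]
Note that
\be\label{mu1}
\w{\mu_1(Y),Y}=2\big(|YF|^2-\w{YF,F}^2\big).
\ee
The quadratic form $q$ on $\gp$ is invariant under $\Ad(e^{i\theta H})$. Therefore the spaces $\gp_0=\gp\cap\gl_0$ and $\gp_\alpha=\{Z+Z^*:[H,Z]=\alpha Z\}$, $\alpha>0$, are mutually $q$-orthogonal.

On $\gp_0$ one has $q=|\mu_1|^2\ge0$, and $q(Y)=0$ implies $YF=\w{Y,H}F$ by (\ref{mu1}). For $0\neq Y=Z+Z^*\in\gp_\alpha$, (\ref{ladder}) and (\ref{mu1}) give
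\[
\w{(H-c)YF,YF}=-\alpha^2|Z|^2,\qquad \w{\mu_1(Y),Y}=2\alpha|Z|^2+4|ZF|^2 .
\]
Since $|Y|^2=2|Z|^2$, the Cauchy--Schwarz inequality yields $q(Y)\ge8\alpha|ZF|^2$. Hence $q\ge0$, and $F$ is extremal if $q$ vanishes identically.

Let $\gq$ be the null space of $q$. By assumption $E_F\subset\gq$. Let $X\in\gp$ be orthogonal to $\gq$. Then so is $\Ad(e^{i\theta H})X$ for every $\theta$. The element $e^{i\theta H}\in K$ commutes with taking real parts, so (\ref{perp}) gives $\Re(e^{-i\theta c}XF)=0$ for all $\theta$. As $c>0$, we get $XF=0$. Thus $X\in\gq$, and $X=0$. This proves $\gq=\gp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-reach}]
If $G$ is real-valued, then $\xi(G,k)\in\gk$. So if $\Im S$ is constant, $G_t$ stays real-valued with constant norm, and $t_*=\infty$. Assume from now on that $\Im S$ is not constant.

Call a sequence $G_j\in\vR_{s_j}$ \emph{admissible} if $\limsup s_j\le t_*$. Every reachable $G$ lies in $K^\bC G_0$. Hence all its components $G^\pi$ are nonzero, and $\int(G^{(m)})^2=\int(G_0^{(m)})^2$ for every $m$, because this bilinear form is $K^\bC$-invariant.

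\smallskip
\emph{Step 1. There is an unbounded admissible sequence.} This is clear if $t_*<\infty$. Suppose that $t_*=\infty$ and that $\bigcup_t\vR_t$ is bounded. Choose $m$ such that $G_0^{(m)}$ is not real-valued. Let $F$ have maximal norm in the closure of the set of reachable $G^{(m)}$. If $F$ were real-valued, we would have $|F|^2=\Re\int(G_0^{(m)})^2<|G_0^{(m)}|^2$, which is impossible. So one of the flows (\ref{flow}) increases $|F|$: use Lemma \ref{lem-max} (a) if $\mu(F)=0$, and $\psi=2F/|F|$ otherwise. By (\ref{time}) and continuity, this contradicts maximality.

\smallskip
\emph{Step 2. Choice of $m$ and $F_*$.} Let $m$ be the largest number such that $|G_j^{(m)}|\to\infty$ along some admissible sequence. Let $\Gamma$ be the set of limits of $G_j^{(m)}/|G_j^{(m)}|$ along such sequences. It is nonempty, and compact by a diagonal argument. For fixed $s$, the additional time in (\ref{time}) is $O(1/|G_j^{(m)}|)$. Hence $\Gamma$ is invariant under the normalized flows (\ref{flow}); for $s<0$, use $g_\psi(s)=g_{-\psi}(-s)$. Every $F\in\Gamma$ satisfies $\int F^2=0$, so it is not real-valued. By Lemma \ref{lem-max}, a maximum point $F_*$ of $|\mu|$ on $\Gamma$ is extremal. Let $H$ be its weight.

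\smallskip
\emph{Step 3. Stability.} On the unit sphere of $\vV_m$, the gradient flow reads $F'=(\mu(F)-|\mu(F)|^2)F$. This vector field vanishes on the manifold $\vM$ of Lemma \ref{lem-ext} (c). Modulo $\vT$, its linearization at $F_*$ is $H-m^2$. In suitable local coordinates $(x,y)$ on the sphere, centred at $F_*$ and with $\vM=\{y=0\}$, it therefore takes the form
\[
x'=B(x,y)y,\qquad y'=N(x,y)y,
\]
with $N(0)$ symmetric and negative definite. For small initial data, $y$ decays exponentially and $x$ moves by $O(|y(0)|)$.

Let $G_j$ be a sequence defining $F_*\in\Gamma$, and start the gradient flow from $G_j$. We conclude that for all $s\ge0$ the direction of $g(s)G_j^{(m)}$ is within $\ep_j$ of $F_*$, and
\be\label{near}
\big|\mu(g(s)G_j^{(m)})-H\big|\le\ep_j,\qquad\text{where }\ep_j\to0 .
\ee
By (\ref{grad}), $|g(s)G_j^{(m)}|$ grows at an exponential rate at least $(m-\ep_j)^2$. By (\ref{time}), the whole half-orbit $s\ge0$ is traversed in time $O(1/|G_j^{(m)}|)$. In particular $t_*<\infty$. This step applies to every extremal vector in $\Gamma$.

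\smallskip
\emph{Step 4. Proof of (a).} If the highest weight of $\pi$ has length $m'<m$, the eigenvalues of $H$ on $\vV_\pi$ are at most $m'm<m^2$. Let it have length greater than $m$, and let $\lambda$ be the largest eigenvalue of $H$ on $\vV_\pi$. We show that $\lambda\le0$. Let $\Pi$ be the orthogonal projection of $\vV_\pi$ onto the corresponding eigenspace. Passing to a subsequence, we have $G_j^\pi/|G_j^\pi|\to W$.

We first reduce to the case $\Pi W\neq0$. Every $g$ near $e$ factors real-analytically as $g=ke^{Y_0}e^Z$, with $k\in K$, $Y_0\in\gp_0$ and $Z\in\gl_+$. Let $Z(\psi)$ be the last exponent for $g=g_\psi(1)$, where the flow (\ref{flow}) starts from $F_*$ and $\psi$ is small. The image of the differential of $Z(\psi)$ at $0$ consists of the $\gl_+$-components of the elements of $E_{F_*}$.

These components span $\gl_+$ over $\bC$. Indeed, let $Z_0\in\gl_+$ be orthogonal to all of them. Then $e^{i\theta}Z_0+e^{-i\theta}Z_0^*\perp E_{F_*}$ for all $\theta$. By (\ref{perp}), $Z_0^*F_*=0$, and $Z_0=0$ by Lemma \ref{lem-ext} (b). Consequently the complexification of the real-analytic map $\psi\mapsto Z(\psi)$ is a submersion at $0$. No nonzero holomorphic polynomial on $\gl_+$ can then vanish at all the points $Z(\psi)$.

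The polynomial map $Z\mapsto\Pi e^ZW$ is nonzero. To see this, note that the span of the vectors $e^ZW$ is $\gl_+$-invariant, so by Engel's theorem it contains a nonzero vector killed by $\gl_+$. Such a vector of $\vV_\pi$ lies in the range of $\Pi$, by the Poincar\'e--Birkhoff--Witt theorem. Thus $\Pi e^{Z(\psi)}W\ne0$ for some $\psi$. For this $\psi$, the vector $gF_*/|gF_*|\in\Gamma$ is extremal of weight $\Ad(k)H$. The component of $gW$ in the top eigenspace of $\Ad(k)H$ is $ke^{Y_0}\Pi e^{Z(\psi)}W\neq0$, and the top eigenvalue is still $\lambda$. After applying this flow to the $G_j$, we may therefore assume that $\Pi W\ne0$.

Suppose now that $\lambda>0$, and run the gradient flow from $G_j$. Let $a(s)$ and $b(s)$ be the norms of $\Pi g(s)G_j^\pi$ and $(1-\Pi)g(s)G_j^\pi$. By (\ref{near}), there exists $\lambda_1<\lambda$ such that
\[
a'\ge\lambda a-C\ep_j(a+b),\qquad b'\le\lambda_1b+C\ep_j(a+b).
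\]
Put $C_1=2/|\Pi W|$. For large $j$, the inequality $b\le C_1a$ holds at $s=0$ and is preserved. Then $a'\ge\lambda a/2$, and $a(s)\to\infty$. By Step 3, this produces an admissible sequence whose $\pi$-component is unbounded, contrary to the choice of $m$.

\smallskip
\emph{Step 5. Proof of (b).} Run the gradient flow from $G_j$ once more. By (a) and (\ref{near}), for large $j$ the component in $\vV\ominus\vV_m$ grows at a smaller exponential rate than the component in $\vV_m$. Stopping at a sufficiently large $s$, depending on $j$, we obtain the required sequence.
\end{proof}

\section{Power-law tails after the breakdown time}

\begin{theorem}\label{th-tail}
For every $t>t_*$ and $z_0\in K$ there exists $c>0$ such that (\ref{tail}) holds. In particular, $\bE\big[|S(z_t)|^2;\ \life>t\big]=\infty$.
\end{theorem}

Near the ray through $F_*$, equation (\ref{ode}) will take the form
\be\label{nf}
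\dot u=-h(v,k_t),\qquad u\dot x=B(v,k_t)y,\qquad u\dot y=N(v,k_t)y,
\ee
where $u\in\bC$ and $v=(x,y)\in\bC^{d_1}\times\bC^{d_2}$. Here $h,B,N$ are smooth near $(0,k_*)$, $h(0,k_*)=1$, and $N(0,k_*)$ is Hermitian and negative definite. Blow-up corresponds to $u=0$. The next lemma combines Wa\.zewski's topological principle \cite{waz} with a Lipschitz bound which does not deteriorate as $u\to0$. It requires no regularity of the path beyond continuity.

\begin{lemma}\label{lem-shoot}
There exists $\eta_0>0$ such that for every $\eta\in\,]0,\eta_0]$ there exists $\delta\in\,]0,\eta]$ with the following property. Let $T=t_1+\sigma_1$ with $\sigma_1>0$, and let $k$ be a continuous path with $\dist(k_t,k_*)\le\delta$ on $[t_1,T]$. Let $(u_p,v_p)$ be initial data for (\ref{nf}) at time $t_1$, indexed by a closed disc $\bD\subset\bR^2$, such that
\begin{enumerate}
\item[(i)] $|v_p|\le\delta$, and $p\mapsto(u_p/\sigma_1,v_p)$ is Lipschitz with constant $C_0$;
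\item[(ii)] on $\partial\bD$, the function $u_p/\sigma_1-1$ has modulus greater than $\eta$ and nonzero winding number.
\end{enumerate}
Let $0<\ep\le\sigma_1$. Then there is a set of $p\in\bD$ of area at least $c(\ep/\sigma_1)^2$ for which the solution exists on $[t_1,T-\ep]$, with $u\neq0$, and satisfies $|u|\le2\ep$, $|v|\le\eta$ at time $T-\ep$. The constant $c>0$ depends only on $h,B,N,\eta,C_0$ and $\bD$.
\end{lemma}

\begin{proof}
Rescaling $u$ and $t$ together, we may assume $\sigma_1=1$. Put $\sigma=T-t$ and $\varrho=u/\sigma-1$. Choose $\gamma\in\,]0,1[$ and $\eta_0<\frac14$ such that
\[
\Re\w{u^{-1}N(v,k)y',y'}\le-\gamma|y'|^2/\sigma,\qquad y'\in\bC^{d_2},
\]
whenever $|\varrho|\le2\eta_0$, $|v|\le\eta_0$ and $\dist(k,k_*)\le\eta_0$. As long as $|\varrho|\le2\eta$ and $|v|\le\eta$, we get
\be\label{decay}
|y|\le\delta\sigma^\gamma,\qquad|\dot x|\le C\delta\sigma^{\gamma-1},\qquad|v|\le C\delta .
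\ee
For small $\delta$, it follows that $|v|<\eta$ and $|h-1|\le\eta/2$ as long as $|\varrho|\le2\eta$. Since
\[
\sigma\dot\varrho=\varrho+1-h,
\]
solutions cross the circle $|\varrho|=\eta$ transversally and outwards.

We claim that some $p_*\in\bD$ has $|\varrho|<\eta$ on the whole of $[t_1,T[$. Otherwise, assign to each $p$ the value of $\varrho$ at the first time when $|\varrho|\ge\eta$. By transversality, this is a continuous map $\bD\to\bC\setminus\{0\}$. On $\partial\bD$ it equals $u_p-1$, which contradicts (ii).

Let $\Delta$ denote the difference between the solutions with parameters $p$ and $p_*$. As long as the first one has $|\varrho|\le2\eta$, (\ref{nf}) and (\ref{decay}) give
\begin{gather*}
\frac d{dt}|\Delta u|\le C|\Delta v|,\qquad
\frac d{dt}|\Delta x|\le\frac C\sigma|\Delta y|+\omega,\qquad
\frac d{dt}|\Delta y|\le-\frac\gamma\sigma|\Delta y|+\omega,\\
\omega=C\delta\big(\sigma^{\gamma-1}|\Delta v|+\sigma^{\gamma-2}|\Delta u|\big).
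\end{gather*}
Put $\Theta=|\Delta y|+\kappa|\Delta x|$, where $\kappa>0$ is so small that the term $-\gamma|\Delta y|/\sigma$ absorbs $\kappa C|\Delta y|/\sigma$. Let $U(t)=\max_{[t_1,t]}|\Delta u|$. Then
\[
\dot\Theta\le C\delta\sigma^{\gamma-1}\Theta+C\delta\sigma^{\gamma-2}U .
\]
Since $\sigma^{\gamma-1}$ is integrable, Gronwall's lemma gives $\Theta\le C\Theta(t_1)+C\delta\sigma^{\gamma-1}U$. Integrating the inequality for $|\Delta u|$, we obtain
\[
U\le|\Delta u(t_1)|+C\Theta(t_1)+C\delta U .
\]
For small $\delta$, this yields $|\Delta u|\le C_1|p-p_*|$, with $C_1$ independent of $t$. If $C_1|p-p_*|<\eta\ep$, then $|\varrho|<2\eta$ persists up to time $T-\ep$. These $p$ fill a subset of $\bD$ of area at least $c\ep^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-tail}]
\emph{Step 1. Normal form.} Take $m,F_*,H,G_j$ from Theorem \ref{th-reach} and $k_*,\vM,\vT$ from Lemma \ref{lem-ext}. Multiply $F_*$ by a positive number so that $m^2F_*(k_*)=1$. Let $\ell(G)=\w{G,F_*}/|F_*|^2$ and write $G=V/u$ with $\ell(V)=1$. Equation (\ref{ode}) becomes
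\be\label{uV}
\dot u=-h,\qquad u\dot V=\xi(V,k_t)V-hV,\qquad h=\ell\big(\xi(V,k_t)V\big).
\ee
By Lemma \ref{lem-ext} (a), if $V\in\vM$, then $h=m^2V(k_t)$ and the right-hand side of the second equation vanishes, whatever $k_t$ is. Modulo $\vT$, the linearization of this right-hand side at $(F_*,k_*)$ is
\[
\xi(F_*,k_*)-1=m^{-2}H-1 .
\]
This operator is negative definite on $\vV\ominus\vT$, by Lemma \ref{lem-ext} (c) and Theorem \ref{th-reach} (a). Choose holomorphic coordinates $v=(x,y)$ on $\{\ell=1\}$, centred at $F_*$, such that $\vM=\{y=0\}$ and the differential of $y$ at $F_*$ is the orthogonal projection onto $\vV\ominus\vT$. Then (\ref{uV}) has the form (\ref{nf}). We decrease $\eta_0$ so that
\be\label{lower}
|V(k)|\ge c,\quad|\xi(V,k)|\ge c\qquad\text{for }|v|\le\eta_0,\ \dist(k,k_*)\le\eta_0 .
\ee

\smallskip
\emph{Step 2. A family of controls with two parameters.} Let $\theta(\tau)=\sin4\pi\tau$ on $[0,\frac12]$ and $\theta=0$ elsewhere. For $p\in\bR^2$, put $\varphi_p=p_1\theta+p_2\theta^2$. Let $X=im^{-2}H\in\gk$, so that $m^2F_*(k_*e^{sX})=e^{is}$. The solution of (\ref{ode}) starting from $F_*$ and driven by $k_*e^{(\theta+\varphi_p)X}$ is
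\[
\Big(1-\int_0^\tau e^{i(\theta+\varphi_p)}\Big)^{-1}F_*,\qquad0\le\tau\le\tfrac12 .
\]
Write its final value as $F_*/a(p)$. Since $\theta$ is odd about $\frac14$ and $|\theta|\le1$, the number $a(0)$ is real and positive, and
\[
\partial_{p_1}a(0)=\int\theta\sin\theta\,d\tau>0,\qquad i\,\partial_{p_2}a(0)=\int\theta^2\cos\theta\,d\tau>0 .
\]
Thus $a$ is a local diffeomorphism at $0$. We fix a disc $\bD$ centred at $0$ and $\eta\le\eta_0$ such that, on $\partial\bD$, the function $a(p)/a(0)-1$ has modulus at least $2\eta$ and nonzero winding number. Let $\delta$ be given by Lemma \ref{lem-shoot}.

\smallskip
\emph{Step 3. The reference path.} Put
\[
r=|F_*|/|G_j|,\qquad t_1=t-a(0)r,\qquad t_0=t_1-r/2 .
\]
As $j\to\infty$, one has $rG_j\to F_*$ and $r\to0$. Since $t>t_*$, one has $t_0>s_j$ for large $j$. Equation (\ref{ode}) is invariant under the scaling $G_s\mapsto rG_{t_0+r\tau}$. Start from $G_j$ at time $t_0$ and use the controls of Step 2 with $\tau=(s-t_0)/r$. Then at time $t_1$, $(u/r,V)$ tends to $(a(p),F_*)$ as $j\to\infty$, uniformly in $p\in\bD$. We fix a large $j$.

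Using the Haar measure to wait, we can reach $G_j$ exactly at time $t_0$. By relaxation, there is a continuous path $\bar k$ from $z_0$ to $k_*$ on $[0,t_0]$ which brings $G_0$ as close to $G_j$ as we wish. Extend it to $[0,t+1]$ by $\bar k_s=k_*e^{\theta((s-t_0)/r)X}$. Let $\vU$ be a uniform neighbourhood of $\bar k$ among the continuous paths starting from $z_0$. For any path $k$, set
\[
k^p_s=k_s\exp\big(\phi_p(s)X\big),\qquad\phi_p(s)=\varphi_p\big((s-t_0)/r\big).
\]
Take the approximation good enough, and $\vU$ and $\ep_0$ small enough. Then for $k\in\vU$ and $0<\ep\le\ep_0$, the solutions driven by $k^p$ exist on $[0,t_1]$, and their values at $t_1$ satisfy the assumptions of Lemma \ref{lem-shoot} with $T=t+\ep$. The Lipschitz constant is uniform in $k$ and $\ep$, by Gronwall's lemma.

Let $\vE_\ep$ be the set of paths for which the solution exists on $[0,t]$ and $|S(z_t)|,|\nabla S(z_t)|\ge c_0/\ep$. By the lemma, (\ref{obs}) and (\ref{lower}), there exist $c_0,c>0$ such that, for small $\ep$,
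\be\label{area}
\operatorname{area}\{p\in\bD:\ k^p\in\vE_\ep\}\ge c\ep^2,\qquad k\in\vU .
\ee

\smallskip
\emph{Step 4. Change of measure.} Now let $k$ be the Brownian motion. Its law has full support \cite{sv}, so $\bP(k\in\vU)>0$. The process $k^p$ solves the same equation as $k$, with $w$ replaced by $w+\int b_p\,ds$, where
\[
b_p(s)=2^{-\frac12}\dot\phi_p(s)\Ad(k_s)X .
\]
This drift is bounded, adapted and linear in $p$. By Girsanov's theorem,
\[
\bP(k\in\vE_\ep)=\bE\big[J_p\,1_{\vE_\ep}(k^p)\big],\qquad J_p=\exp\Big(-\int\w{b_p,dw}-\frac12\int|b_p|^2ds\Big).
\]
The exponent is a quadratic polynomial in $p$, so $J=\min_{p\in\bD}J_p$ is positive almost surely. It does not depend on $\ep$. Integrating over $p$ and using (\ref{area}), we obtain
\[
\operatorname{area}(\bD)\,\bP(k\in\vE_\ep)\ge c\ep^2\,\bE\big[J\,1_\vU(k)\big].
\]
Taking $\ep=c_0/R$ proves (\ref{tail}) for large $R$, hence for all $R\ge1$.
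\end{proof}

\begin{rmk}
Theorem \ref{th-tail} applies to any starting point $z_0\in K^\bC$, with $t_*$ computed for the action $S(\cdot\,z_0)$. By Fatou's lemma, the bound (\ref{tail}) also holds for a random starting point, provided that $t_*<t$ with positive probability.
\end{rmk}

\section{Polynomial actions in dimension one}

Let $S$ be a complex polynomial of even degree $n\ge4$, with $S'(z)=\alpha z^{n-1}+\cdots$ and $\Re\alpha>0$. Consider
\be\label{CL1}
dz_t=-S'(z_t)\,dt+\sqrt2\,dw_t,\qquad z_0\in\bR,
\ee
and $L=\partial^2-S'\partial$ on $\bR$. In this section we write $z=X+iY$. Set
\be\label{tline}
M_\pm(Y)=\sup_{X\in\bR}\big(\mp\Im S'(X\pm iY)\big),\qquad t_*=\min_\pm\int_0^\infty\frac{dY}{\max\{M_\pm(Y),0\}},
\ee
with the conventions $1/0=\infty$ and $1/\infty=0$.

If $\alpha\notin\bR$, then $M_\pm\equiv\infty$ and $t_*=0$. If $\alpha>0$, the equation $\partial_tv=Lv$, $v(0)=f$, has at most one solution such that $v$, $v'$ and $v''$ are polynomially bounded, locally uniformly in time. Indeed, $e^{-S/2}v$ solves a heat equation with the potential $\frac14S'^2-\frac12S''$, whose real part is bounded below, and the $L^2$ energy estimate applies. We denote this solution by $e^{tL}f$.

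\begin{theorem}\label{th-line}
{\rm (a)} If $0<t<t_*$, then $\life>t$, $z_t$ has moments of all orders, and (\ref{PK}) holds.

{\rm (b)} If $t>t_*$, there exists $c>0$ such that
\[
\bP(\life>t,\ |z_t|\ge R)\ge cR^{-2(n-2)},\qquad R\ge1 .
\]
\end{theorem}

\begin{proof}
(a) The function $Y_s$ is $C^1$. For $0\le Y_1<Y_2$, the time it needs to go from $\pm Y_1$ to $\pm Y_2$ is at least
\[
I_\pm(Y_1,Y_2)=\int_{Y_1}^{Y_2}\frac{dY}{\max\{M_\pm(Y),0\}} .
\]
By monotone convergence, we can choose $0<d'_\pm<d_\pm<Y_2$ with $I_\pm(0,d'_\pm)>0$ and $I_\pm(d_\pm,Y_2)>t$. Solutions starting in the strip $U=\{-d_-<Y<d_+\}$ then satisfy $|Y_s|\le Y_2$ for $s\le t$. For $|Y|\le Y_2$ one has $X\Re S'(X+iY)\ge cX^n-C$. So no Brownian path leads to explosion on $[0,t]$, and It\^o's formula gives $\bE|z_s^z|^q\le C_q(1+|z|)^q$ for $z\in U$, $s\le t$ and all $q\ge1$.

Thus $v(s,z)=\bE f(z^z_s)$ is holomorphic and polynomially bounded in $U$. Its derivatives are polynomially bounded in the strip $-d'_-\le Y\le d'_+$. A solution starting on $\bR$ stays in this smaller strip for a deterministic positive time. As in the proof of Theorem \ref{th-exact}, we conclude that $\partial_sv=Lv$ on $\bR$.

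(b) Changing $z$ into $-z$ if necessary, we assume that the minimum in (\ref{tline}) is attained for the sign $+$. For a bounded measurable path $b_s$ in place of $\sqrt2w_s$, equation (\ref{CL1}) means that $\zeta=z-b$ solves $\dot\zeta=-S'(\zeta+b_s)$. In the variables
\[
y=\frac1\zeta,\qquad u=u(\zeta)=-\frac{1}{(n-2)\alpha\zeta^{n-2}},
\]
this reads
\[
\dot u=-h,\qquad u\dot y=-\frac h{n-2}\,y,\qquad h=\alpha^{-1}y^{n-1}S'(y^{-1}+b_s).
\]
The function $h$ is a polynomial in $(y,b_s)$, equal to $1$ for $y=0$. So we have a system (\ref{nf}) without $x$-variables, with $k=b$ and $k_*=0$.

Choose $\omega\in\bC$ with $-\alpha\omega^{n-2}>0$ and $\Im\omega>0$. On the ray $\bR_+\omega$, one has $u>0$, and $-\Im S'\ge cY^{n-1}$ for large $Y$. Fix $\eta\le\eta_0$ small, the corresponding $\delta$, and $\bD=\{p\in\bC:|p|\le2\eta\}$. For small $\sigma_1>0$, let $z^p$ be the point near this ray with $u(z^p)=\sigma_1(1+p)$. Then $\Im z^p\to+\infty$ as $\sigma_1\to0$, uniformly in $p$. Put $t_1=t-\sigma_1$. We construct controls leading to $z^p$ at time $t_1$.

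The real part $X_s$ can be prescribed freely. One solves $\dot Y=-\Im S'(X_s+iY)$ and takes the control $\beta_s=X_s-z_0+\int_0^s\Re S'(z_r)\,dr$. Let $\kappa>0$ satisfy $t_*+3\kappa<t$. Choose $Y_0$ so large that climbing along the ray from height $Y_0$ to infinity takes less time than $\kappa$. We can also require that $\Im S'(X+iY_0)$ has a real zero $X$. Indeed, this polynomial is negative on the ray. It has odd degree if $\alpha\notin\bR$, and a positive leading coefficient if $\alpha>0$ and $Y_0$ is large. Finally, take $\sigma_1<\kappa$ so small that $\Im z^p>Y_0$ and $|z^p|>2/\delta$.

Since $\Re S''$ is bounded below on horizontal strips, one has $M_+(Y)\le M_+(Y_1)+C(Y-Y_1)$ for $Y$ slightly larger than $Y_1$. The convergence of the integral in (\ref{tline}) therefore forces $M_+>0$ on $[0,\infty[$. Replace the supremum defining $M_+$ by the maximum over the first $j$ points of a dense sequence. For large $j$, this maximum is positive on $[0,Y_0]$ by compactness. By dominated convergence, some piecewise constant $X_s$ brings $Y$ to $Y_0$ before time $t_*+\kappa$. We then wait at height $Y_0$, and climb along the ray so as to arrive at height $\Im z^p$ exactly at time $t_1$. At that time we set $X=\Re z^p$, and we keep the control constant afterwards.

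The resulting controls $\beta^p$ are uniformly bounded. They depend continuously on $p$ in $L^1(0,t_1)$, and so do their final values. We approximate them in this sense, uniformly in $p$, by smooth functions of $(s,p)$ which vanish at $s=0$ and are constant in $s$ for $s\ge t_1$. We keep the notation $\beta^p$.

Let $b$ be any continuous path which is uniformly small on $[0,t+1]$. The solution driven by $b+\beta^p$ is close to $z^p$ at time $t_1$, and its value there is Lipschitz in $p$, uniformly in $b$. For $s\ge t_1$, the function $\zeta=z-b$ solves $\dot\zeta=-S'(\zeta+b_s)$. So Lemma \ref{lem-shoot} applies with $T=t+\ep$, for small $\ep$. It gives a set of $p$ of area at least $c\ep^2$ for which $|z_t|\ge c\ep^{-1/(n-2)}$. The Cameron--Martin density of the shift $\beta^p$ is continuous in $p$, as one sees by integrating the stochastic integral by parts. Step 4 of the proof of Theorem \ref{th-tail} now yields
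\[
\bP\big(\life>t,\ |z_t|\ge c\ep^{-1/(n-2)}\big)\ge c\ep^2,
\]
which proves (b).
\end{proof}

\begin{rmk}
The action of \cite{dn} is a positive multiple of $e^{i\theta/2}z^4$. For $0<\theta<\pi$ one has $t_*=0$, so the fourth moment fails to converge absolutely at every $t>0$. For the action $S=\frac12(1+iB)z^2+\frac14z^4$, $B>0$, studied in \cite{ags,cdk}, one has $M_\pm(Y)=Y^3-Y+B^2/(12Y)$. Thus $t_*=\infty$ for $B\le\sqrt3$, in agreement with the invariant strip found in \cite{ags}, and
\[
t_*=\frac1{d}\Big(\frac\pi2+\arctan\frac1{d}\Big),\qquad d=\sqrt{B^2/3-1},\qquad\text{for }B>\sqrt3 .
\]
\end{rmk}

Several questions are left open. One is the behaviour at $t=t_*$, and the size of the constant $c$ as $t$ decreases to $t_*$. Another is whether the mean of the action, when it exists, departs from its correct value immediately after $t_*$. It would also be useful to determine the breakdown time in the presence of gauge cooling, where the equation no longer reduces to (\ref{ode}).

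\end{document}
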